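# A short proof that the free Potts state on a tree is extremal or glassy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Lang proved that the free state of the Potts model on a Cayley tree is either extremal or has an atomless extremal decomposition. We give a half-page proof. An atom must be periodic under a translation of the tree, and a variance bound then forces it to equal the free state. A second, independent argument extends the dichotomy to arbitrary locally finite trees and to inhomogeneous states.

## 1. Introduction

### Setting

Let $\mathbb T^d$, $d\ge2$, be the tree in which every vertex has degree $d+1$, and let $V$ be its vertex set. Fix $q\ge 2$ and $\beta\ge0$, and put $\Omega=\{1,\dots,q\}^V$. A probability measure on $\Omega$ is a *Gibbs measure* of the Potts model if, for every finite $\Lambda\subset V$, the conditional law of $\sigma_\Lambda$ given the other spins is proportional to $\exp(\beta\sum\delta_{\sigma_u,\sigma_v})$. The sum is over the edges $uv$ that meet $\Lambda$. Let $\mathcal G$ be the convex set of Gibbs measures and $\operatorname{ex}\mathcal G$ its set of extreme points.

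The *free state* $\mu\in\mathcal G$ is the measure whose marginal on each finite connected set $\Lambda$ is the Potts measure with free boundary conditions. That is,

$$
\mu(\sigma_\Lambda=s)=\frac1q\prod_{uv\in E(\Lambda)}P(s_u,s_v),
\qquad P(i,j)=\frac{e^{\beta\delta_{i,j}}}{e^\beta+q-1},
\tag{1}
$$

where $E(\Lambda)$ is the set of edges inside $\Lambda$.

Every $\mu\in\mathcal G$ has an *extremal decomposition*: there is a unique probability measure $\lambda_\mu$ on $\operatorname{ex}\mathcal G$ such that

$$
\mu=\int\nu\,\lambda_\mu(d\nu).
\tag{2}
$$

See [4, Theorem 7.26]. Here $\operatorname{ex}\mathcal G$ carries the $\sigma$-algebra generated by the maps $\nu\mapsto\nu(A)$.

**Theorem 1** (Jiang and Lang [6]). *For all $d\ge2$, $q\ge2$ and $\beta\ge0$, either the free state $\mu$ is extremal, or $\lambda_\mu(\{\nu\})=0$ for every $\nu\in\operatorname{ex}\mathcal G$. In the second case $\lambda_\mu$ is not carried by any countable set.*

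In the second case $\mu$ is called *glassy*.

### Previous results

For $q=2$, the free state is extremal exactly when $d\tanh^2(\beta/2)\le1$. This is due to Bleher, Ruiz and Zagrebnov [1], and Ioffe [5] gave another proof. Gandolfo, Maes, Ruiz and Shlosman [3] showed that this state is glassy for large $\beta$. Coquille, Külske and Le Ny [2] extended that result to Potts and other finite-spin models. Both papers use Peierls estimates.

Jiang and Lang [6] proved Theorem 1 at all temperatures. They also extended it to completely homogeneous splitting Gibbs measures on $\mathbb T^d$ in a uniform field. Theirs is the only proof of Theorem 1 that I know of. It constructs Gibbs measures with random boundary conditions at infinity and characterizes their equality by limiting likelihood ratios. It then passes to two replicas on a rooted tree and solves a system of $q^2$ polynomial equations for their conditional overlap probabilities.

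### What is new

Section 2 gives a complete proof of Theorem 1 that uses none of these constructions. The only result it quotes about Gibbs measures is (2), which is already needed to state the theorem. The rest is the pigeonhole principle, the powers of the matrix $P$, and the Cauchy–Schwarz inequality.

The underlying principle is classical in ergodic theory: a mixing transformation has no nontrivial finite factor. Decay of correlations along a path is also well known. It appears in [2, 3], and Pemantle [7] studies mixing of invariant processes on trees in general. The contribution here is the observation that these facts suffice for Theorem 1. We prove what we need of them directly.

Section 3 is not needed for Theorem 1. It proves an extension (Theorem 2) that appears to be new: the dichotomy holds with no symmetry or homogeneity of the tree, the interaction or the state.

## 2. Proof of Theorem 1

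Fix a bi-infinite path $(x_n)_{n\in\mathbb Z}$ in $\mathbb T^d$. The trees hanging from its vertices are all isomorphic, so there is an automorphism $\tau$ with $\tau x_n=x_{n+1}$ for all $n$. Define $T:\Omega\to\Omega$ by $(T\sigma)_v=\sigma_{\tau v}$. By (1), $T$ preserves $\mu$.

Suppose that $\varepsilon:=\lambda_\mu(\{\nu\})>0$ for some $\nu\in\operatorname{ex}\mathcal G$. By (2), we have $\varepsilon\nu\le\mu$. We show that $\nu=\mu$.

**Step 1: the atom is periodic.** Since $\tau$ preserves the interaction, the push-forward $T_*$ is an affine, bimeasurable bijection of $\mathcal G$. It therefore permutes $\operatorname{ex}\mathcal G$. It also fixes $\mu$, so by uniqueness in (2) it preserves $\lambda_\mu$. Thus $\nu,T_*\nu,T_*^2\nu,\dots$ all have mass $\varepsilon$, and they cannot all be distinct. Hence $T_*^k\nu=\nu$ for some $k\ge1$.

**Step 2: correlations decay.** Let $B$ be the ball of radius $r$ about $x_0$, and let $C=\{\sigma_B=s\}$ for some configuration $s$ on $B$. For $n>2r$, the balls $B$ and $\tau^nB$ are disjoint and are joined by a path with $n-2r$ edges. Apply (1) to the union of the two balls and this path, and sum over the interior spins of the path. This gives

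$$
\mu(C\cap T^{-n}C)=\mu(C)^2\,q\,P^{\,n-2r}(s_{x_r},s_{x_{-r}}).
$$

Put $\theta=(e^\beta-1)/(e^\beta+q-1)\in[0,1)$. By induction, $P^\ell(i,j)=\theta^\ell\delta_{i,j}+(1-\theta^\ell)/q$, which tends to $1/q$. Therefore

$$
c_n:=\mu(C\cap T^{-n}C)-\mu(C)^2\longrightarrow0 .
$$

**Step 3: average along the period.** Let $F_N=\frac1N\sum_{m=0}^{N-1}\mathbf 1_C\circ T^{km}$. Its mean is $\mu(C)$ under $\mu$, and by Step 1 its mean is $\nu(C)$ under $\nu$. Using Cauchy–Schwarz, then $\varepsilon\nu\le\mu$, then Step 2, we get

$$
\varepsilon\big(\nu(C)-\mu(C)\big)^2
\le\varepsilon\int\big(F_N-\mu(C)\big)^2d\nu
\le\operatorname{Var}_\mu(F_N)
\le\frac2N\sum_{m=0}^{N-1}|c_{km}|\longrightarrow0 .
$$

So $\nu(C)=\mu(C)$ for all $r$ and $s$. Hence $\mu=\nu$, and $\mu$ is extremal.

The last assertion of the theorem holds because an atomless measure gives mass zero to every countable set. ∎

## 3. An extension to arbitrary trees

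Now let $V$ be the vertex set of any infinite, locally finite tree with root $o$. Let $B_n$ and $W_n$ be the ball and the sphere of radius $n$ about $o$. For $v\ne o$, let $\bar v$ be the parent of $v$, and let the *branch* $D_v$ consist of $v$ and its descendants.

A measure $\mu$ on $\{1,\dots,q\}^V$ is a *Markov chain* with stochastic transition matrices $P_v$ if, for every $n$,

$$
\mu(\sigma_{B_n}=s)=\mu(\sigma_o=s_o)\prod_{v\in B_n\setminus\{o\}}P_v(s_{\bar v},s_v).
$$

The decomposition (2) holds for any nearest-neighbour interaction on this tree.

**Theorem 2.** *Let $\mu$ be a Gibbs measure for a nearest-neighbour interaction on an infinite, locally finite tree. Suppose that $\mu$ is a Markov chain and that, for some $\kappa>0$,*

$$
P_v(i,j)\ge\kappa\,P_v(i',j)\qquad\text{for all }v\ne o\text{ and all }i,i',j.
\tag{3}
$$

*Then either $\mu$ is extremal or $\lambda_\mu$ has no atoms.*

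For example, take the Potts model with couplings $|J_{uv}|\le K$ and arbitrary site-dependent fields $H_v\in\mathbb R^q$. A Gibbs measure $\mu$ is called *splitting* if there are vectors $h_v\in\mathbb R^q$ such that, for all $n\ge1$,

$$
\mu(\sigma_{B_n}=s)\propto\exp\Big[\sum_{uv\in E(B_n)}J_{uv}\delta_{s_u,s_v}+\sum_{v\in B_n}H_v(s_v)+\sum_{v\in W_n}h_v(s_v)\Big].
$$

Conditioning on $\sigma_{B_{n-1}}$ shows that $\mu$ is a Markov chain with

$$
P_v(i,j)\propto\exp\big[J_{\bar vv}\delta_{i,j}+H_v(j)+h_v(j)\big].
$$

Changing $i$ changes both this weight and its normalizing sum by a factor of at most $e^K$. So (3) holds with $\kappa=e^{-2K}$, and every splitting Gibbs measure is extremal or glassy. The case of $\mathbb T^d$ with constant $J\ge0$, $H$ and $h$ is [6, Theorem 2].

The proof uses one more standard fact. A *tail event* is a measurable set that is invariant under changing finitely many spins. A measure is *tail trivial* if every tail event has probability $0$ or $1$. A Gibbs measure is extremal if and only if it is tail trivial [4, Theorem 7.7]. As in [6], we factor over branches, but inequality (5) below replaces the fixed-point equations used there.

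**Proof of Theorem 2.** Let $\mathcal F_n$ be the $\sigma$-algebra generated by $\sigma_{B_n}$. Given $\mathcal F_n$, the configurations on the branches $D_v$, $v\in W_{n+1}$, are independent under $\mu$. If an event $E$ depends only on one such branch $D_v$, then

$$
\kappa\,\mu(E)\le\mu(E\mid\mathcal F_n)\le\kappa^{-1}\mu(E).
\tag{4}
$$

To see this, let $b(j)$ be the probability of $E$ for the chain on $D_v$ started from spin $j$, and put $g(i)=\sum_jP_v(i,j)b(j)$. Then $\mu(E\mid\mathcal F_n)=g(\sigma_{\bar v})$, and $\mu(E)$ is an average of values of $g$. By (3), $g(i)\ge\kappa g(i')$ for all $i,i'$, which gives (4).

Suppose that $\lambda_\mu$ has an atom $\nu$ of mass $\varepsilon>0$. Then $\nu$ is tail trivial and $\varepsilon\nu\le\mu$.

For each $v\ne o$, consider the tail events that depend only on $D_v$ and have $\nu$-probability $1$. Choose one, $A_v$, of least $\mu$-probability; the intersection of a minimizing sequence will do. If $E$ is any tail event depending only on $D_v$, then one of $A_v\cap E$ and $A_v\setminus E$ has $\nu$-probability $1$. By minimality, the other is $\mu$-null. Thus $\mu_v(\cdot\mid A_v)$ is tail trivial, where $\mu_v$ is the marginal of $\mu$ on $D_v$.

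Put $R_n=\bigcap_{v\in W_{n+1}}A_v$. This is a tail event with $\nu(R_n)=1$, so $\mu(R_n)\ge\varepsilon$.

*Claim: $\mu(\cdot\mid R_n)$ is tail trivial.* Let $\rho=\bigotimes_{v\in W_{n+1}}\mu_v$. By conditional independence, (4) and the finiteness of $W_{n+1}$, the marginal of $\mu$ outside $B_n$ has the same null sets as $\rho$. So it suffices to prove tail triviality of

$$
\rho(\cdot\mid R_n)=\bigotimes_{v\in W_{n+1}}\mu_v(\cdot\mid A_v).
$$

A product $\alpha\otimes\alpha'$ of two tail trivial measures is tail trivial. Indeed, for a tail event $E$, every section $E_x$ is a tail event, so $\alpha'(E_x)\in\{0,1\}$. The set $\{x:\alpha'(E_x)=1\}$ is again a tail event, and by Fubini its $\alpha$-measure is $(\alpha\otimes\alpha')(E)$. Induction on the number of factors proves the claim.

We have $\nu(R_n\cap R_0)=1$, so $\mu(R_n\cap R_0)>0$. The claim gives $\mu(R_0\mid R_n)=\mu(R_n\mid R_0)=1$. Thus every $R_n$ equals $R:=R_0$ up to a $\mu$-null set. Conditional independence, (4) and the union bound now give, almost surely,

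$$
\mu(R\mid\mathcal F_n)
=\prod_{v\in W_{n+1}}\big(1-\mu(A_v^c\mid\mathcal F_n)\big)
\le\exp\Big(-\kappa\sum_{v\in W_{n+1}}\mu(A_v^c)\Big)
\le e^{-\kappa\mu(R^c)}.
\tag{5}
$$

By martingale convergence, the left side tends to $1$ almost surely on $R$, and $\mu(R)>0$. Hence $\mu(R^c)=0$. So $\mu=\mu(\cdot\mid R)$ is tail trivial, and therefore extremal. ∎
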